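\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lossless Strichartz Estimates on Waveguides]{Lossless Mixed-Norm Strichartz Estimates on Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global-in-time mixed-norm Strichartz estimates on $\R^n\times\T^d$ with no loss of derivatives, for every flat torus and every uniformly convex symbol of order two. For $n\ge3$ we obtain the exact range of exponents. In particular, all the Strichartz estimates of $\R^{n+d}$, including the Keel--Tao endpoint, hold on unit time intervals. For every $n\ge1$ the admissible estimates with $L^2$ data hold when the space exponent is less than $2+\frac4d$, and this restriction is optimal in our class of symbols. For the Laplacian with $n=2$, only the Keel--Tao endpoint is left undecided.
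\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n,d\ge1$, $\T^d$ is an arbitrary flat torus, and
\[
D=n+d,\qquad \beta=\beta(p)=\frac12-\frac1p,\qquad p_j^*=2+\frac4j .
\]
On $\R^D$ the Schr\"odinger flow maps $L^2$ to $L^r_tL^p_x$ whenever $\frac2r=D\beta$, $r\ge2$ and $p<\infty$. The endpoint $r=2$ is due to Keel and Tao \cite{KT}. On the square torus even the diagonal case $r=p=p_D^*$ fails, by a logarithm \cite{B}. A waveguide $\R^n\times\T^d$ lies between the two: waves can focus in $D$ directions, but over long times they disperse in only $n$. Following Hani and Pausader \cite{HP}, one therefore measures local and global integrability separately. We study the estimate
\begin{equation}\label{eq:main}
\|u\|_{\ell^qL^rL^p}:=\Big(\sum_{\gamma\in\Z}\|u\|^q_{L^r([\gamma,\gamma+1];\,L^p(\R^n\times\T^d))}\Big)^{1/q}\lesssim\|u(0)\|_{H^s}.
\end{equation}

Barron \cite[Theorem 1]{Ba} proved \eqref{eq:main} for $u=e^{it\Delta}f$ when $r=p>p_D^*$, $\frac2q=n\beta<1$ and $s=D\beta-\frac2p$, and for all $s>0$ when $r=p=p_D^*$. The loss at $p_D^*$ has since been removed. This was done on $\R\times\T$ by Barron, Christ and Pausader \cite{BCP}, extending the local estimate of \cite{TT}. Yang \cite{Y} reduced the problem to a subcritical estimate on $\T^d$, and settled square tori with $n\ge d$ or $d\le2$. The general case is \cite[Corollary 1.6]{LD}, a consequence of the lossless subcritical decoupling theorem of that paper.

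These results leave open two questions raised in \cite{Ba}. The first concerns mixed norms. Interpolation with the conservation of mass gives the admissible pairs with $p\le p_D^*$, but none of those between $p_D^*$ and the Keel--Tao endpoint. In that range mixed-norm decoupling loses a power of the frequency; see \cite{DJLM}. The second question \cite[Remark 6.1]{Ba} is whether the $\epsilon$-loss can be removed for other uniformly convex dispersion relations. For these there are no Gauss sums, and the flow does not factor into a Euclidean and a periodic part.

We treat both questions together. Call a smooth $\phi:\R^D\to\R$ an \emph{elliptic symbol} if, for some $c>0$,
\[
\nabla^2\phi\ge cI,\qquad |\partial^\alpha\phi(\zeta)|\le C_\alpha\langle\zeta\rangle^{2-|\alpha|}\quad(|\alpha|\ge2).
\]
This is the $C^\infty$ version of the $C^3$ class in \cite{Ba}. Write $U(t)=e^{-it\phi(-i\nabla)}$.

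\begin{thm}\label{thm:main}
Let $\phi$ be an elliptic symbol, $2\le p<\infty$ and $2\le q,r\le\infty$. Suppose that
\begin{equation}\label{eq:nec}
\frac2q\le n\beta,\qquad s\ge\max\Big(0,\ D\beta-\frac2r\Big),
\end{equation}
and that
\begin{equation}\label{eq:extra}
s>\frac d2-\frac{d+2}p .
\end{equation}
Then \eqref{eq:main} holds for $u(t)=U(t)f$.
\end{thm}

The conditions \eqref{eq:nec} are necessary for every $\phi$ (Remark \ref{rmk:nec}). The right side of \eqref{eq:extra} equals $(d+2)\beta-1$. Hence \eqref{eq:extra} follows from \eqref{eq:nec} if $p<p_d^*$, if $n\ge3$, if $n=2$ and $r>2$, or if $n=1$ and $r\ge p$. So the theorem gives the exact range when $n\ge3$, and for every $n$ it extends Barron's theorem and its lossless endpoint to all elliptic symbols. For $L^2$ data it reads as follows.

\begin{cor}\label{cor:L2}
If $2\le p<p_d^*$, $\frac2r=D\beta\le1$ and $\frac2q=n\beta$, then
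\[
\|U(t)f\|_{\ell^qL^rL^p}\lesssim\|f\|_{L^2}.
\]
This covers every admissible pair $(r,p)$ of $\R^D$ if $n\ge3$, and every non-endpoint pair if $n=2$. In particular, for $n\ge3$,
\[
\|e^{it\Delta}f\|_{\ell^{2D/n}L^2L^{2D/(D-2)}}\lesssim\|f\|_{L^2}.
\]
\end{cor}

The restriction $p<p_d^*$ cannot be relaxed, even for lower order perturbations of the Laplacian.

\begin{thm}\label{thm:counter}
Let $\T^d=(\R/2\pi\Z)^d$. There is an elliptic symbol $\phi=|\zeta|^2+e(\zeta)$, with $|\partial^\alpha e|\lesssim_{\alpha,\epsilon}\langle\zeta\rangle^{1+\epsilon-|\alpha|}$ for all $\alpha$ and all $\epsilon>0$, such that $U(t)$ is unbounded from $L^2$ to $L^r([0,1];L^p)$ for all $p\ge p_d^*$ and $r\ge1$.
\end{thm}

Thus, in all dimensions, \eqref{eq:main} holds with $s=0$ for all elliptic symbols if and only if \eqref{eq:nec} holds and $p<p_d^*$. For the Laplacian we can go a little further.

\begin{thm}\label{thm:lap}
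Let $n\ge2$, $2\le p<\infty$, $2\le q,r\le\infty$ and $(n,r,p,s)\ne(2,2,p_d^*,0)$. Then \eqref{eq:main} holds for $u=e^{it\Delta}f$ if and only if \eqref{eq:nec} holds.
\end{thm}

We do not know whether \eqref{eq:nec} is always sufficient for the Laplacian. The excluded case and part of the range for $n=1$ remain open; see Remark \ref{rmk:open}.

\subsection{Overview of the rest of the paper}
The kernel of $U(t)$ does not satisfy the Euclidean dispersive bound. Our main step is to show that its $L^{p'}\to L^p$ consequence survives after averaging in time, for all $p<p_d^*$ (Proposition \ref{prop:two}).

We sort frequencies by their Euclidean group velocity $\nabla_\xi\phi$. Its level sets are curved $d$-dimensional leaves, and along a leaf decoupling is available up to $p_d^*$. Section 3 turns this into a weighted estimate. For general data the estimate loses $N^\epsilon$ but has a gain in one exponent, and for velocities within $N^{1/2}$ of each other it is lossless. In Section 4 the gain reduces matters to a few tubes, and these split into almost disjoint clusters to which the lossless version applies. Theorems \ref{thm:main} and \ref{thm:lap} are deduced in Section 5. Section 6 treats fractional equations, and Section 7 contains the proof of Theorem \ref{thm:counter}.

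Our one deep input is the decoupling theorem of the recent preprint \cite{LD}, which we take as given. The idea that the waveguide problem is a subcritical problem on $\T^d$ is Yang's \cite{Y}. He also uses the fact that two cells at separated times determine $O(1)$ wave packets, and he handles short times by residue classes. Our weighted estimate is modelled on refined decoupling \cite{GIOW} and its weighted form \cite{CIW}, with an iteration in the style of Pramanik and Seeger \cite{PS}. Removing an $\epsilon$ through sparse families goes back to Tao \cite{T}.

\subsection{Notation and Basic Assumptions}
A linear change of variables preserves elliptic symbols, so we take $\T^d=(\R/2\pi\Z)^d$. Points are $(x,y)\in\R^n\times\T^d$, and $z=(x,t)$. Frequencies are $\zeta=(\xi,\eta)$, or $(\xi,k)$ when $k\in\Z^d$. The \emph{spectrum} of a function is its Fourier support with respect to $e^{i(x\cdot\xi+y\cdot k-t\omega)}$. Dyadic cubes are half-open. Implicit constants may depend on dimensions, exponents and symbol bounds, but not on the scales $N,L,\tau$. The test functions $g,h$ are bounded and compactly supported.

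\section{Preliminaries}

For $N\ge1$ let $\mathcal E(N)$ be the class of pairs $(\phi,\chi)$ of smooth real functions on $\R^D$ such that
\begin{equation}\label{eq:class}
\nabla^2\phi\gtrsim I,\qquad|\partial^\alpha\phi|\lesssim_\alpha N^{2-|\alpha|}\quad(|\alpha|\ge2)
\end{equation}
everywhere, $\chi$ is supported in a ball of radius $O(N)$, and $|\partial^\alpha\chi|\lesssim_\alpha N^{-|\alpha|}$. This class is translation invariant. Put
\[
Sf(t)=U(t)\chi(-i\nabla)f,\qquad B(g,h)=\langle S^*g,S^*h\rangle .
\]
Let $\langle\zeta_0\rangle\sim N$. On the ball of radius $c_1N$ about $\zeta_0$, with $c_1$ small, an elliptic symbol agrees with a function satisfying \eqref{eq:class}: multiply its second order Taylor remainder by a cutoff. By the Littlewood--Paley and Minkowski inequalities, Theorem \ref{thm:main} therefore reduces to
\begin{equation}\label{eq:freq}
\|Sf\|_{\ell^qL^rL^p}\lesssim N^s\|f\|_2,\qquad(\phi,\chi)\in\mathcal E(N),\quad N\text{ dyadic}.
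\end{equation}

We use the lossless form of the Bourgain--Demeter theorem \cite{BD} in the following qualitative version.

\begin{thm}[\cite{LD}]\label{thm:LD}
Let $2\le p<p_j^*$, and let $\psi$ be smooth, with positive definite Hessian, near the closed unit ball of $\R^j$. There is $C=C(\psi,p)$ with the following property. If $0<\delta\le1$, the points $\zeta_i$ are $\delta$-separated, and $G_i\in L^p(\R^{j+1})$ has spectrum in $\{|\zeta|\le1,\ |\zeta-\zeta_i|\le\delta,\ |\omega-\psi(\zeta)|\le\delta^2\}$, then
\begin{equation}\label{eq:dec}
\Big\|\sum_iG_i\Big\|_p\le C\Big(\sum_i\|G_i\|_p^2\Big)^{1/2}.
\end{equation}
\end{thm}

The uniformity that we need is a formal consequence.

\begin{lemma}\label{lem:dec}
Let $2\le p<p_j^*$, let $\psi$ satisfy \eqref{eq:class} on $\R^j$, and let $1\le L\le N$. Suppose that the $\zeta_i$ are $\gtrsim L$-separated points in a ball of radius $O(N)$, and that $G_i$ has spectrum in $\{|\zeta-\zeta_i|\lesssim L,\ |\omega-\psi(\zeta)|\lesssim L^2\}$. Then \eqref{eq:dec} holds with $C\lesssim1$. Some or all of the space variables may be periodic.
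\end{lemma}

\begin{proof}
To remove periodic variables $y$, multiply by $\vartheta(\epsilon y)$, where $\vartheta$ is Schwartz with compact spectrum, and let $\epsilon\to0$. Constants in the size and separation of the caps are handled by splitting into $O(1)$ families. Rescale and subtract an affine function. It remains to show that $C(\psi,p)$ is bounded on any $C^\infty$-bounded family with $\nabla^2\psi\gtrsim I$.

Suppose not. Given $\epsilon_i>0$, cut the domain into $O(\epsilon_i^{-j})$ pieces of diameter $\epsilon_i$ and rescale them affinely. We find $h_i$, with $\|h_i\|_{C^l(B(0,2))}\lesssim_l\epsilon_i$ for all $l$, such that $C(|\zeta|^2+h_i,p)>i$. Take $\epsilon_i=c_12^{-2^i}$ with $c_1$ small, and $r_i=2^{-i-3}$. Let $\rho\in C_c^\infty(B(0,2))$ equal $1$ on the unit ball. Then
\[
|\zeta|^2+\sum_{i\ge1}r_i^2\,(\rho h_i)\big((\zeta-2^{-i}e_1)/r_i\big)
\]
is smooth and uniformly convex, and its decoupling constant is infinite. This contradicts Theorem \ref{thm:LD}.
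\end{proof}

Now fix $(\phi,\chi)\in\mathcal E(N)$ and let $\nu=\nabla_\xi\phi$. The map $(\xi,\eta)\mapsto(\nu(\xi,\eta),\eta)$ is a bi-Lipschitz diffeomorphism of $\R^D$. Its inverse $(v,\eta)\mapsto(\Xi(v,\eta),\eta)$ satisfies $|\partial^\alpha\Xi|\lesssim_\alpha N^{1-|\alpha|}$ for $|\alpha|\ge1$. Define
\[
\psi_v(\eta)=\min_\xi\,\big(\phi(\xi,\eta)-v\cdot\xi\big).
\]
The minimum is attained at $\Xi(v,\eta)$, and $\nabla^2\psi_v$ is a Schur complement of $\nabla^2\phi$. Thus $\psi_v$ satisfies \eqref{eq:class} on $\R^d$ uniformly in $v$, and
\begin{equation}\label{eq:leaf}
\phi(\xi,\eta)-v\cdot\xi=\psi_v(\eta)+O\big(|\nu(\xi,\eta)-v|^2\big).
\end{equation}

Choose real $\rho,\tilde\rho\in C_c^\infty(\R^n)$ with $\sum_{v\in\Z^n}\rho(\cdot-v)^2=1$ and $\tilde\rho\rho=\rho$. For $v\in\Z^n$, let $P_v$ and $\tilde P_v$ be the multipliers with symbols $\rho(\nu-v)\chi$ and $\tilde\rho(\nu-v)$. We regard $U(t)P_v$ and $U(t)\tilde P_v$ as convolutions in $x$ acting on $L^2_y$-valued functions. Their kernels are diagonal in $k$. By stationary and non-stationary phase, these kernels have operator norm
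\begin{equation}\label{eq:kernel}
\lesssim_E\langle t\rangle^{-n/2}\big(1+|x-tv|/\langle t\rangle\big)^{-E}
\end{equation}
for every $E$. Rescaling and stationary phase also give
\begin{equation}\label{eq:disp}
\Big|\int e^{i(x\cdot\xi-t\phi(\xi,k))}\chi(\xi,k)^2\,d\xi\Big|\lesssim|t|^{-n/2}.
\end{equation}

\section{The Weighted Estimate}

Fix $2<p<p_d^*$ and a sufficiently large $E_0=E_0(n,p)$. For $g\ne0$ supported in $0\le t\le1$, set
\begin{gather*}
g_v=P_v\int U(-t)g(t)\,dt,\qquad a_v(x)=\|g_v(x,\cdot)\|_{L^2_y},\qquad\mu(x,t)=\int|g|^{p'}dy,\\
X_v(x)=\iint\langle x+tv-x'\rangle^{-E_0}\mu(x',t)\,dx'dt,\qquad\sigma_v=a_vX_v^{-1/p'}.
\end{gather*}
Thus $X_v(x)$ is the mass of $|g|^{p'}$ near the line that leaves $x$ with velocity $v$.

\begin{prop}\label{prop:sigma}
There is $p_-\in[2,p)$ such that the following hold.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, $\ \sum_v\int(\sigma_v^{p_-}+\sigma_v^p)X_v\,dx\lesssim_\epsilon N^\epsilon\|g\|_{p'}^{p'}$.
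\item[(ii)] If $\mathcal V\subset\Z^n$ has diameter $O(N^{1/2})$, then $\sum_{v\in\mathcal V}\int\sigma_v^pX_v\,dx\lesssim\|g\|_{p'}^{p'}$.
\end{itemize}
\end{prop}

\subsection{Main Lemmas}
Let $1\le L'\le L\le N$ be dyadic. Below, $V\subset\R^n$ and $\kappa\subset\R^d$ are dyadic cubes of side $L$ lying in fixed balls of radius $O(N)$, and $V',\kappa'$ run over their dyadic subcubes of side $L'$. Put
\[
\Gamma(V,\kappa)=\big\{(\xi,k,\omega):\dist\big((\nu(\xi,k),k),V\times\kappa\big)\lesssim L,\ |\omega-\phi(\xi,k)|\lesssim L^2\big\},
\]
with any fixed implicit constants. Define $\Gamma(V',\kappa')$ in the same way with $L'$.

\begin{lemma}\label{lem:step}
There is $m_0\in(p',2]$ such that the following hold.
\begin{itemize}
\item[(a)] Fix $V$. If $G_\kappa$ has spectrum in $\Gamma(V,\kappa)$, then $\|\sum_\kappa G_\kappa\|_p\lesssim\|G_\kappa\|_{\ell^2_\kappa L^p}$.
\item[(b)] Fix $V,\kappa$ and let $L^2\le NL'$. If $\dist(\nu(\xi,k),V')\lesssim L'$ and $\dist(k,\kappa)\lesssim L$ on the spectrum of $G_{V'}$, then $\|\sum_{V'}G_{V'}\|_p\lesssim\|G_{V'}\|_{\ell^{p'}_{V'}L^p}$.
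\item[(c)] Fix $V,\kappa$ and let $L^2\le NL'$. If $G_{V',\kappa'}$ has spectrum in $\Gamma(V',\kappa')$, then $\|\sum_{V',\kappa'}G_{V',\kappa'}\|_p\lesssim\|G_{V',\kappa'}\|_{\ell^m_{V'}\ell^2_{\kappa'}L^p}$ for $p'\le m\le m_0$.
\end{itemize}
\end{lemma}

We prove this in Section 3.3. For nonnegative $G,\mu$ on $\R^{n+1}$, and for a cube $V=v_V+[0,L)^n$, define
\[
\mathcal J(G,\mu)=\int G^m\mu^{1-m/p}\,dz,\qquad w_V^E(x,t)=L\big(1+|x-tv_V|+L|t|\big)^{-E}.
\]
We identify $v\in\Z^n$ with the cube $v+[0,1)^n$.

\begin{lemma}\label{lem:weight}
Let $F=\sum_vF_v$, where $F_v$ is Schwartz with spectrum in
\[
\{(\xi,k)\in\operatorname{supp}\chi,\ |\nu(\xi,k)-v|\lesssim1,\ |\omega-\phi(\xi,k)|\lesssim1\}.
\]
For every $E$ and every nonnegative $\mu\in L^1$, the inequality
\begin{equation}\label{eq:weight}
\mathcal J(\|F\|_{L^p_y},\mu)\le C_N\sum_v\mathcal J\big(\|F_v\|_{L^2_y},\,w_v^E*\mu\big)
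\end{equation}
holds in each of these cases:
\begin{itemize}
\item[(i)] $p'\le m\le m_0$ and $C_N\lesssim_{E,\epsilon}N^\epsilon$;
\item[(ii)] $m=p'$ and $C_N\lesssim_E1$, if the $v$ lie in a set of diameter $O(N^{1/2})$.
\end{itemize}
\end{lemma}

\subsection{Main Argument}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
For $V'\subset V$, Peetre's inequality gives
\begin{equation}\label{eq:conv}
w_{V'}^E*w_V^{E+n+2}\lesssim w_{V'}^E .
\end{equation}
We shall use only $O_\epsilon(1)$ scales. So we start with a very large decay exponent, lower it by $n+2$ at each change of scale, and omit it from the notation. If $w\ge0$ and $\int w\sim1$, then H\"older's inequality, applied to $w*(G^m\mu^{1-m/p})$, gives
\begin{equation}\label{eq:avg}
\mathcal J(G,\mu)\lesssim\mathcal J\big((w*G^p)^{1/p},\,w*\mu\big).
\end{equation}

Let $F_{v,k}$ be the $k$-th Fourier mode of $F_v$ in $y$. Let $F_{V,\kappa}$ be the sum of these over $(v,k)\in V\times\kappa$, and let $F_V=\sum_\kappa F_{V,\kappa}$. Define
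\[
\|G\|_V=\big(w_V*\|G\|_{L^p_y}^p\big)^{1/p},\quad\Phi_V=\Big(\sum_\kappa\|F_{V,\kappa}\|_V^2\Big)^{1/2},\quad\Psi_V=\mathcal J(\Phi_V,w_V*\mu).
\]
The first two are functions of $z$.

The function $w_V^{1/p}$ is comparable to one with spectrum in $\{|\xi|\lesssim1,\ |\omega-v_V\cdot\xi|\lesssim L\}$. To see this, convolve it with a nonnegative band-limited Schwartz function adapted to the same box. Multiplying a piece of $F_V$ by a translate of this function changes $\xi$ by $O(1)$, changes $\omega-\phi(\xi,k)$ by $O(L)$, and fixes $k$. Hence, at each $z$, parts (a) and (b) of Lemma \ref{lem:step} apply to the pieces of $F_V$ with $\|\cdot\|_V$ in place of $\|\cdot\|_p$. So does part (c), provided $L\le L'^2$. In particular, \eqref{eq:avg} and (a) give
\begin{equation}\label{eq:start}
\mathcal J(\|F_V\|_{L^p_y},\mu)\lesssim\Psi_V .
\end{equation}

\emph{Case} (i). Suppose $L^2\le NL'$ and $L\le L'^2$. By (c) and Minkowski's inequality, which applies since $m\le2$,
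\begin{equation}\label{eq:onestep}
\Phi_V^m\lesssim\sum_{V'}\tilde\Phi_{V'}^m,\qquad\tilde\Phi_{V'}=\Big(\sum_{\text{all }\kappa'}\|F_{V',\kappa'}\|_V^2\Big)^{1/2}.
\end{equation}
Minkowski's inequality and \eqref{eq:conv} give $(w_{V'}*\tilde\Phi_{V'}^p)^{1/p}\lesssim\Phi_{V'}$. Applying \eqref{eq:avg} with $w=w_{V'}$ to each term, we obtain
\[
\Psi_V\lesssim\sum_{V'\subset V}\Psi_{V'}.
\]
Take a dyadic $K\sim N^\epsilon$. Split $F$ into $O(K^n)$ pieces $F_V$ with $N/(2K)<L\le N/K$, and apply \eqref{eq:start}. Then pass repeatedly from $L$ to $L'=L/K$, which is allowed as long as $L\ge K^2$. Once $L<K^2$, pass to $L'=1$, using the triangle inequality in \eqref{eq:onestep}. The first and last steps cost $K^{O(1)}$, and there are $O(1/\epsilon)$ other steps. (For bounded $N$, only the triangle inequality is needed.) Thus
\[
\mathcal J(\|F\|_{L^p_y},\mu)\lesssim_\epsilon N^{O(\epsilon)}\sum_v\Psi_v .
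\]

\emph{Case} (ii). We may assume that $F=F_V$ with $L^2\le N$. By (b) with $L'=1$ and Minkowski's inequality,
\[
\Phi_V^{p'}\lesssim\sum_{v\in V}\Big(\sum_\kappa\|F_{v,\kappa}\|_V^2\Big)^{p'/2}.
\]
As before, \eqref{eq:avg} lets us replace $\|\cdot\|_V$ by $\|\cdot\|_v$ and $w_V*\mu$ by $w_v*\mu$ inside $\mathcal J$. By (a) at scale $1$ we have $\|F_{v,\kappa}\|_v^2\lesssim\sum_{k\in\kappa}\|F_{v,k}\|_v^2$. Hence $\Psi_V\lesssim\sum_v\Psi_v$.

In both cases it remains to bound $\Psi_v$. Let $E$ be the current decay exponent. The product of $F_{v,k}$ with the band-limited version of $(w_v^E)^{1/p}$ has $(\xi,\omega)$-spectrum in a box of volume $O(1)$. So Bernstein's inequality gives $\|F_{v,k}\|_v\lesssim w_v^{E/p}*|F_{v,k}|$, and Minkowski's inequality gives $\Phi_v\lesssim w_v^{E/p}*\|F_v\|_{L^2_y}$. By Jensen's inequality, used twice, and \eqref{eq:conv},
\[
\Psi_v\lesssim\int\|F_v\|_{L^2_y}^m\;w_v^{E/p}*\big[(w_v^E*\mu)^{1-m/p}\big]\,dz\lesssim\mathcal J\big(\|F_v\|_{L^2_y},\,w_v^{E/p}*\mu\big).
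\]
Since $E$ is as large as we please, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
Let $\vartheta$ be a real Schwartz function with compact spectrum and $\vartheta\ge1$ on $[0,1]$. Given Schwartz functions $f_v$, put $F_v=\vartheta(t)U(t)P_vf_v$. By H\"older's inequality,
\[
\Big|\sum_v\langle f_v,g_v\rangle\Big|\le\int\|F\|_{L^p_y}\,\mu^{1/p'}dz\le\mathcal J(\|F\|_{L^p_y},\mu)^{1/m}\|\mu\|_1^{1/m'}.
\]
By \eqref{eq:kernel}, for every $E$,
\[
\|F_v(x,t)\|_{L^2_y}\lesssim_E\langle t\rangle^{-E}\int\langle x-tv-x'\rangle^{-E}\|f_v(x')\|_{L^2_y}\,dx'.
\]
Also $(w_v^{E_0}*\mu)(x,t)\lesssim X_v(x-tv)\lesssim\langle x-tv-x'\rangle^{E_0}X_v(x')$. Therefore \eqref{eq:weight} gives
\[
\mathcal J(\|F\|_{L^p_y},\mu)\lesssim C_N\sum_v\int\|f_v\|_{L^2_y}^mX_v^{1-m/p}\,dx .
\]
By duality,
\[
\sum_v\int\sigma_v^{m'}X_v\,dx=\sum_v\int a_v^{m'}X_v^{1-m'/p'}dx\lesssim C_N^{m'/m}\|\mu\|_1 .
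\]
Now take $m=p'$ or $m=m_0$, and set $p_-=m_0'$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:step}}
(a) Fix $x$. By \eqref{eq:leaf}, the function $(y,t)\mapsto G_\kappa(x+tv_V,y,t)$ has spectrum in $\{\dist(k,\kappa)\lesssim L,\ |\omega-\psi_{v_V}(k)|\lesssim L^2\}$. Apply Lemma \ref{lem:dec} with $j=d$, and take the $L^p$ norm in $x$ using Minkowski's inequality.

(b) Within $O(L)$ of $V\times\kappa$ we have $\Xi(v,k)=\xi_0+A_1v+A_2k+O(L^2/N)$, where $A_1$ and $A_1^{-1}$ are bounded. Since $L^2/N\le L'$, the spectrum of $G_{V'}$ lies in a slab $|\xi-A_2k-c_{V'}|\lesssim L'$, and the points $c_{V'}$ are $\gtrsim L'$-separated. Let $\Pi_{V'}$ be the multiplier whose symbol is a bump function of $(\xi-A_2k-c_{V'})/L'$, equal to $1$ on this slab. These operators are convolutions with measures of mass $O(1)$, and their symbols have bounded overlap. So $(G_{V'})\mapsto\sum\Pi_{V'}G_{V'}$ is bounded from $\ell^1L^\infty$ to $L^\infty$ and from $\ell^2L^2$ to $L^2$. Interpolate.

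(c) The set $\Gamma(V',\kappa')$ lies in a box tangent to the graph of $\phi$, of size $O(L')$ in $\zeta$ and thickness $O(L'^2)$ in $\omega$. Let $\Pi_{V',\kappa'}$ be a smooth multiplier adapted to this box and equal to $1$ on it. It is uniformly bounded on all Lebesgue spaces, and its symbol is supported in a set $\Gamma(V',\kappa')$ with larger constants. Consider the map $(G_{V',\kappa'})\mapsto\sum\Pi_{V',\kappa'}G_{V',\kappa'}$ on arbitrary families.

Choose $2<p_0<\min(p,p_D^*)$ and $p<p_1<p_d^*$. By Lemma \ref{lem:dec} with $j=D$, the map is bounded from $\ell^2\ell^2L^{p_0}$ to $L^{p_0}$. By (b), followed by (a) at scale $L'$, it is bounded from $\ell^{p_1'}\ell^2L^{p_1}$ to $L^{p_1}$. Write $\frac1p=\frac\theta{p_0}+\frac{1-\theta}{p_1}$. Interpolation gives (c) with
\[
\frac1{m_0}=\frac\theta2+\frac{1-\theta}{p_1'}<\frac\theta{p_0'}+\frac{1-\theta}{p_1'}=\frac1{p'},
\]
and hence for smaller $m$. \qed

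\section{The $\epsilon$-Removal Argument}

A \emph{Whitney pair} of scale $\tau$ is a pair of dyadic intervals $I,J$ of length $\tau$ that are not adjacent but have adjacent parents. Then $\tau\le\dist(I,J)\le2\tau$. In this section $g$ and $h$ are supported in $t\in I$ and $t\in J$ for such a pair.

\begin{prop}\label{prop:two}
Let $2<p<p_d^*$, $2\le b<\infty$ and $\tau\ge1$. Then
\[
|B(g,h)|\lesssim\tau^{2/b-n\beta}\|g\|_{\ell^{b'}L^{p'}L^{p'}}\|h\|_{\ell^{b'}L^{p'}L^{p'}}.
\]
\end{prop}

\subsection{Initial Reductions}
We first record three facts in the notation of Section 3. For measurable $Y\subset\R^n$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|a_v\|_{L^{p'}(Y)}\le\Big(\int_Y\sigma_v^pX_v\Big)^{1/p}\Big(\int_YX_v\Big)^{2\beta}.
\end{equation}
With Proposition \ref{prop:sigma}(ii) for a single $v$, this shows that $\|a_v\|_{p'}\lesssim\|g\|_{p'}$. Since $E_0$ is large, it also shows that
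\begin{equation}\label{eq:tail}
\|a_v\|_{L^{p'}(Y)}\lesssim R^{-1}\|g\|_{p'}\quad\text{if }\dist(x-tv,Y)\ge R\ge1\text{ wherever }g\ne0 .
\end{equation}
Next, interpolate the bound $\|a_v\|_{p'}\lesssim\|g\|_{p'}$, for a slightly larger $p$, with the trivial $L^2$ bound. This gives $\theta\in(0,1/b]$ such that
\begin{equation}\label{eq:short}
\|a_v\|_{p'}\lesssim|Z|^\theta\|g\|_{p'}\quad\text{if $g$ vanishes for }t\notin Z\subset[0,1].
\end{equation}

We now begin the proof of Proposition \ref{prop:two}. For $\gamma\in\Z$ let $g^\gamma(t)=\one_{[0,1]}(t)g(t+\gamma)$, with associated $g_v^\gamma,a_v^\gamma,\sigma_v^\gamma,X_v^\gamma$, and do the same for $h$. Normalize both norms in the proposition to equal $\tau^{-1/b}$. Then $\|g\|_*:=\sum_\gamma\|g^\gamma\|_{p'}\le1$, and $\|h\|_*\le1$. We have
\[
B(g,h)=\sum_v\sum_{\gamma\in I,\,\gamma'\in J}\big\langle U(\gamma'-\gamma)\tilde P_vg_v^\gamma,\,h_v^{\gamma'}\big\rangle .
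\]
Tile $\R^n$ by cubes $Q$ of side $\tau$, and put $W(Q,Q')=(1+\dist(Q,Q')/\tau)^{-n-1}$. Interpolating \eqref{eq:kernel} with the $L^2$ bound shows that $\one_{Q'+\gamma'v}U(\gamma'-\gamma)\tilde P_v\one_{Q+\gamma v}$ maps $L^{p'}_xL^2_y$ to $L^p_xL^2_y$ with norm $\lesssim\tau^{-n\beta}W(Q,Q')$. Define
\[
A_{v,Q}[g]=\sum_\gamma\|a_v^\gamma\|_{L^{p'}(Q+\gamma v)},\qquad\Lambda(A,A')=\sum_{v,Q,Q'}W(Q,Q')A_{v,Q}A'_{v,Q'} .
\]
It suffices to prove that $\Lambda(A[g],A[h])\lesssim1$. Note that each $A_{v,Q}$ is a seminorm, and that $A_{v,Q}[g]\lesssim\|g\|_*$.

A \emph{part} of $A[g]$ is obtained by replacing each $a_v^\gamma$ by its restriction to a set $Y_v^\gamma$. We say that the part has \emph{size at most} $\Sigma$ if
\[
\sum_v\int_{Y_v^\gamma}(\sigma_v^\gamma)^pX_v^\gamma\le\Sigma\,\|g^\gamma\|_{p'}^{p'}\qquad\text{for all }\gamma .
\]

\begin{lemma}\label{lem:inc}
If $A,A'$ are parts of $A[g],A[h]$ of size at most $\Sigma,\Sigma'$, then $\Lambda(A,A')\lesssim(\Sigma\Sigma')^{1/p}\|g\|_*\|h\|_*$.
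\end{lemma}

\begin{proof}
It is enough to treat one pair $\gamma,\gamma'$ with $\|g^\gamma\|_{p'}=\|h^{\gamma'}\|_{p'}=1$. Let $\mu,X_v$ and $\mu',X_v'$ be associated with these two functions. Use \eqref{eq:holder}, and then H\"older's inequality with weights $W$ and $\frac1p+\frac1p+2\beta=1$. Since $W$ has bounded row and column sums, we get the bound $(\Sigma\Sigma')^{1/p}\mathcal I^{2\beta}$, where
\begin{align*}
\mathcal I&=\sum_{v,Q,Q'}W(Q,Q')\int_{Q+\gamma v}X_v\int_{Q'+\gamma'v}X_v'\\
&\lesssim\iint\mu(z)\mu'(z')\sum_{v\in\Z^n}\Big(1+\frac{|x-x'-(t+\gamma-t'-\gamma')v|}\tau\Big)^{-n-1}dz\,dz' .
\end{align*}
The sum over $v$ is $O(1)$, because $|t+\gamma-t'-\gamma'|\ge\tau$.
\end{proof}

\subsection{Reduction to a Few Tubes}
Put $M=N^{\theta/16}$ and $C_1=3p/(2-p')$, and define $R$ by $R^{p+C_1p'}=M$. Let $A^{\rm lo}[g]$ and $A^{\rm hi}[g]$ be the parts where $\sigma_v^\gamma\le R^{-1}$ and $\sigma_v^\gamma>R^{-1}$. By Proposition \ref{prop:sigma}(i), $A[g]$ has size $O(N^\epsilon)$ and $A^{\rm lo}[g]$ has size $O(N^\epsilon R^{p_--p})$. The same is true for $h$. Since $R$ is a fixed positive power of $N$, Lemma \ref{lem:inc} with $\epsilon$ small gives
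\[
\Lambda(A[g],A[h])\le\Lambda(A^{\rm hi}[g],A^{\rm hi}[h])+O(1).
\]
Where $\sigma_v>R^{-1}$ we have $a_v^{p'}\le R^{p-p'}\sigma_v^pX_v$. So Proposition \ref{prop:sigma}(i) and the triangle inequality in $\gamma$ yield
\[
\sum_{v,Q}A_{v,Q}^{\rm hi}[g]^{p'}\lesssim R^p,
\]
and likewise for $h$. Let $\mathcal T$ be the set of $(v,Q)$ at which $A^{\rm hi}[g]$ or $A^{\rm hi}[h]$ exceeds $R^{-C_1}$. Then $\#\mathcal T\lesssim M$. Both sequences have $\ell^2$ norm $O(R^p)$. Off $\mathcal T$, their squared $\ell^2$ norms are $O(R^{p-C_1(2-p')})=O(R^{-2p})$. By Schur's test, it remains to show that
\begin{equation}\label{eq:few}
\Lambda(\one_{\mathcal T}A[g],\one_{\mathcal T}A[h])\lesssim1 .
\end{equation}

\subsection{Separating the Clusters}
Join two velocities occurring in $\mathcal T$ if their distance is at most $N^{1/4}$, and call the connected components \emph{clusters}. As $M\le N^{1/32}$, each cluster $\mathcal V$ has diameter $O(N^{1/2})$. For $(v,Q)\in\mathcal T$ consider the tube
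\[
\Omega_{v,Q}=\{(x,t):\dist(x-tv,Q)\le M^2\tau\}.
\]
Two tubes from different clusters meet only during a time interval of length $O(M^2\tau N^{-1/4})$. Let $Z$ be the union of these intervals. Then $|Z|\lesssim M^4\tau N^{-1/4}\le\tau N^{-1/8}$. Let $\Omega_{\mathcal V}$ be the union of the tubes of $\mathcal V$, with the times in $Z$ removed. The sets $\Omega_{\mathcal V}$ are pairwise disjoint.

Let $(v,Q)\in\mathcal T$ with $v\in\mathcal V$. Split $g$ into $g\one_{\Omega_{\mathcal V}}$, $g\one_Z(t)$, and a remainder that vanishes on $\Omega_{v,Q}$. By \eqref{eq:tail}, the remainder contributes $O(M^{-2})$ to $A_{v,Q}$. By \eqref{eq:short} and the inequalities of H\"older and Jensen,
\[
A_{v,Q}[g\one_Z]\lesssim\Big(\frac1\tau\sum_{\gamma\in I}|Z\cap[\gamma,\gamma+1]|^{\theta b}\Big)^{1/b}\le(|Z|/\tau)^\theta\lesssim M^{-2}.
\]
Thus $A_{v,Q}[g]\le A_{v,Q}[g\one_{\Omega_{\mathcal V}}]+O(M^{-2})$, and likewise for $h$. The sum in \eqref{eq:few} has $O(M^2)$ terms with bounded factors, so these errors contribute $O(1)$.

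By Proposition \ref{prop:sigma}(ii), the parts of $A[g\one_{\Omega_{\mathcal V}}]$ and $A[h\one_{\Omega_{\mathcal V}}]$ with $v\in\mathcal V$ have size $O(1)$. Lemma \ref{lem:inc} therefore bounds the main terms by a constant times
\[
\sum_{\gamma,\gamma'}\sum_{\mathcal V}\|(g\one_{\Omega_{\mathcal V}})^\gamma\|_{p'}\|(h\one_{\Omega_{\mathcal V}})^{\gamma'}\|_{p'}\le\|g\|_*\|h\|_*\le1 .
\]
Here we used Cauchy--Schwarz in $\mathcal V$, disjointness, and $p'\le2$. This proves \eqref{eq:few} and Proposition \ref{prop:two}. \qed

\subsection{Other Scales and Exponents}

\begin{prop}\label{prop:all}
Let $2<p<\infty$, $2\le r\le\infty$ and $2\le b<\infty$. Suppose that $s_0\ge0$ and $s_0>d\beta-2/\max(p,r)$. For $\tau\ge1$,
\begin{equation}\label{eq:long}
|B(g,h)|\lesssim N^{2s_0}\tau^{2/b-n\beta}\|g\|_{\ell^{b'}L^{r'}L^{p'}}\|h\|_{\ell^{b'}L^{r'}L^{p'}},
\end{equation}
and for $N^{-2}\le\tau\le1$,
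\begin{equation}\label{eq:small}
|B(g,h)|\lesssim(N^2\tau)^{s_0}\tau^{2/r-D\beta}\|g\|_{L^{r'}L^{p'}}\|h\|_{L^{r'}L^{p'}}.
\end{equation}
\end{prop}

\begin{proof}
Both bounds are trivial for $(p,r,s_0)=(2,\infty,0)$. The bound \eqref{eq:long} holds for $(p_0,p_0,0)$ with $2<p_0<p_d^*$, by Proposition \ref{prop:two}. It holds for $(\infty,\infty,\frac d2)$ by summing \eqref{eq:disp} in $k$.

In these last two cases we deduce \eqref{eq:small} from \eqref{eq:long} at scale $1$. Let $\lambda=\lfloor\tau^{-1/2}\rfloor$. Dilate space by $\lambda$ and time by $\tau^{-1}$. This produces a factor $\sim\tau^{2/p-D\beta}$, together with the form $B'$ of the pair $(\tau\phi(\lambda\,\cdot),\chi(\lambda\,\cdot))\in\mathcal E(N/\lambda)$ on $\R^n\times(\R/2\pi\lambda\Z)^d$. For $g$ on this space and $\eta\in\lambda^{-1}\{0,\dots,\lambda-1\}^d$, define the $2\pi$-periodic function
\[
g_{(\eta)}(x,y,t)=\sum_{j\in(\Z/\lambda\Z)^d}e^{-i\eta\cdot(y+2\pi j)}g(x,y+2\pi j,t).
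\]
Then $B'(g,h)=\lambda^{-d}\sum_\eta B_\eta(g_{(\eta)},h_{(\eta)})$, where $B_\eta$ is the form on $\R^n\times\T^d$ of the pair translated by $(0,\eta)$. Moreover
\[
\Big(\lambda^{-d}\sum_\eta\|g_{(\eta)}\|_{p'}^p\Big)^{1/p}\le\|g\|_{p'},
\]
by interpolation between $p=2$ and $p=\infty$. Apply \eqref{eq:long} to each $B_\eta$ and use H\"older's inequality in $\eta$. This gives \eqref{eq:small}.

Now let $c=d(p_0-2)/2$, which tends to $2$ as $p_0\to p_d^*$. Interpolating the three cases gives both bounds with $s_0=d\beta-c/r$, whenever $r\ge p$ and this number is nonnegative. By H\"older's inequality in time, the bounds persist when $r$ is decreased. So they hold with $s_0=\max(0,\,d\beta-c/\max(p,r))$, which suffices.
\end{proof}

\section{The Strichartz Estimates}

We prove \eqref{eq:freq} in the dual form $|B(g,h)|\lesssim N^{2s}\|g\|\|h\|$, with norms in $\ell^{q'}L^{r'}L^{p'}$. The case $p=2$ is trivial, so let $p>2$. Then $s>d\beta-2/\max(p,r)$. Indeed, for $r\le p$ this is \eqref{eq:extra}, and for $r\ge p$ it follows from \eqref{eq:nec}. So Proposition \ref{prop:all} applies with some $s_0<s$ if $s>0$, and with $s_0=0$ if $s=0$.

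We need one summation inequality. For $2<a<b<\infty$,
\begin{equation}\label{eq:HLS}
\sum_{\text{Whitney pairs}}|I|^{2/b-2/a}\|G\|_{L^{b'}(I)}\|H\|_{L^{b'}(J)}\lesssim\|G\|_{L^{a'}(\R)}\|H\|_{L^{a'}(\R)} .
\end{equation}
To see this, let $\mathcal MG$ be the $b'$-th root of the maximal function of $|G|^{b'}$. The squares $I\times J$ are disjoint, so the left side is $\lesssim\iint|t-t'|^{-2/a}\mathcal MG(t)\mathcal MH(t')\,dt\,dt'$. As $\mathcal M$ is bounded on $L^{a'}$, the Hardy--Littlewood--Sobolev inequality gives \eqref{eq:HLS}.

\subsection{The Local-In-Time Case}
Let $g,h$ be supported in $0\le t\le1$. Partition $[0,1)^2$ into Whitney squares of scales $N^{-2}\le\tau<1$, and products of equal or adjacent dyadic intervals of length $N^{-2}$. At a fixed scale each interval has $O(1)$ partners. Since $r'\le2$, a bound for single pairs gives the same bound for their sum. On an interval of length $N^{-2}$, Bernstein's inequality gives $\|Sf\|_{L^rL^p}\lesssim N^{D\beta-2/r}\|f\|_2$. So the near-diagonal squares are acceptable. Let $B_\tau$ be the contribution of the Whitney squares of scale $\tau$.

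If $s>0$, then \eqref{eq:small} bounds the norm of $B_\tau$ by $O(N^{2s}(N^2\tau)^{s_0-s})$, and we sum a geometric series.

If $s=0$, then $p<p_d^*$, and by H\"older's inequality we may assume that $\frac2r=D\beta$. Suppose first that $r>2$. Choose $b>r$ with $d\beta<2/b$. Then \eqref{eq:small} holds with time exponent $b$ and $s_0=0$. Now apply \eqref{eq:HLS} with $a=r$, $G(t)=\|g(t)\|_{p'}$ and $H(t)=\|h(t)\|_{p'}$.

For $r=2$ we follow Keel and Tao \cite{KT}. Write $\beta_i=\beta(p_i)$. The bound
\begin{equation}\label{eq:off}
|B_\tau(g,h)|\lesssim\tau^{1-D(\beta_1+\beta_2)/2}\|g\|_{L^2L^{p_1'}}\|h\|_{L^2L^{p_2'}}
\end{equation}
holds for $2<p_1=p_2<p_d^*$, by \eqref{eq:small}. It holds for $2\le p_1,p_2<p$, by the non-endpoint estimates and H\"older's inequality on $I$ and $J$. Since $p<p_d^*$, interpolation gives \eqref{eq:off} in a full neighbourhood of $(p,p)$.

Use the atomic decomposition of \cite{KT} to write $g(t)=\sum_{j\in\Z}c_j(t)\chi_j(t)$. Here $|\chi_j|\le2^{-j/p'}$, $\chi_j(t)$ is supported on a set of measure $O(2^j)$, and $\|c_j(t)\|_{\ell^{p'}_j}\lesssim\|g(t)\|_{p'}$. Write $h=\sum\tilde c_{j'}\tilde\chi_{j'}$ in the same way. Let $2^l=\tau^{D/2}$. Choosing the signs of $\beta_i-\beta=\pm\epsilon$ in \eqref{eq:off}, we get
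\[
|B_\tau(c_j\chi_j,\tilde c_{j'}\tilde\chi_{j'})|\lesssim2^{-\epsilon|j-l|-\epsilon|j'-l|}\|c_j\|_{L^2}\|\tilde c_{j'}\|_{L^2}.
\]
Sum in $\tau,j,j'$ by Schur's test, and use $\ell^{p'}\subset\ell^2$.

\subsection{The Global Case}
Suppose first that $n\beta<1$. We may assume that $\frac2q=n\beta$. Pairs of equal or adjacent unit intervals are controlled by the local estimate, since $q'\le2$. The rest of $\R^2$ is a union of Whitney squares with $\tau\ge1$. For these we use \eqref{eq:long} with some $b>q$. We then apply \eqref{eq:HLS} with $a=q$ to the step functions $G(t)=\|g^{\lfloor t\rfloor}\|_{L^{r'}L^{p'}}$ and $H(t)=\|h^{\lfloor t\rfloor}\|_{L^{r'}L^{p'}}$.

If $n\beta\ge1$, then $n\ge3$ and we may take $q=2$. Here it is enough to argue mode by mode, as in \cite{TV}. By \eqref{eq:disp}, the endpoint estimate of \cite{KT} and Minkowski's inequality, $S$ maps $L^2$ to $L^2_tL^{2n/(n-2)}_xL^2_y$. Bernstein's inequality then gives $\|Sf\|_{L^2(\R;L^p)}\lesssim N^{D\beta-1}\|f\|_2$. Subtracting an affine function from $\phi$ does not change our norms, so we may assume that $Sf$ has time frequencies $O(N^2)$. Bernstein's inequality in time then gives
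\[
\|Sf\|_{\ell^2L^rL^p}\lesssim N^{1-2/r}\|Sf\|_{L^2(\R;L^p)}\lesssim N^{D\beta-2/r}\|f\|_2 .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:lap}}
By Theorem \ref{thm:main} and Remark \ref{rmk:nec}, the only case left is
\[
n=r=2,\qquad p>p_d^*,\qquad s=(d+2)\beta-1=\tfrac d2\,(1-p_d^*/p)>0 .
\]
The summations above apply once we have \eqref{eq:long} and \eqref{eq:small} with some $s_0<s$.

Now $\phi=|\xi|^2+\psi(\eta)$, with $\psi$ a positive definite quadratic form, and we may take $\chi=\chi_1(\xi/N)\chi_2(\eta/N)$. The kernel of $SS^*$ is $O(|t|^{-n/2}\mathcal K(t))$, where
\[
\mathcal K(t)=\sup_y\Big|\sum_k\chi_2(k/N)^2e^{i(k\cdot y-t\psi(k))}\Big| .
\]
Weyl differencing and Poisson summation give
\[
\mathcal K(t)^2\lesssim N^d\sum_{|j|\lesssim N}\big(1+N\dist(t\nabla\psi(j),2\pi\Z^d)\big)^{-2}.
\]
Let $\tau_1=\min(\tau,1)$. For $j\ne0$, some coordinate of $\nabla\psi(j)$ has size $\sim|j|$. So on any interval of length $\tau_1$, the $j$-th summand has mean
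\[
\lesssim\min\big(1,\ N^{-1}+(N|j|\tau_1)^{-1}\big)\lesssim(N|j|\tau_1)^{-1/2}.
\]
Hence $\mathcal K$ has mean $O(N^d(N^2\tau_1)^{-1/4})$ on such intervals. By Schur's test in time, \eqref{eq:long} and \eqref{eq:small} hold for $(p,r,s_0)=(\infty,2,\frac d2-\frac14)$. Interpolating with $(p_0,2,0)$ gives $s_0=(\frac d2-\frac14)(1-p_0/p)$. This is less than $s$ when $p_0$ is close to $p_d^*$. \qed

\section{An Application}

The symbol of $(-\Delta)^{\alpha/2}$ does not split into Euclidean and periodic parts when $\alpha\neq2$. Waveguide estimates for such equations were obtained from decoupling, with an $\epsilon$-loss, in \cite{SYYZ}. We get the exact regularity.

\begin{cor}
Let $\alpha>1$, $2\le p<p_d^*$ and $\frac2r=D\beta\le1$. The estimate
\[
\|e^{-it(-\Delta)^{\alpha/2}}f\|_{L^r([0,1];L^p)}\lesssim\|f\|_{H^s}
\]
holds if and only if $s\ge(1-\frac\alpha2)D\beta$ when $\alpha\le2$, and if and only if $s\ge(1-\frac\alpha2)n\beta$ when $\alpha\ge2$.
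\end{cor}

\begin{proof}
Low frequencies are handled by Bernstein's inequality. On $|\zeta|\sim N$ the function $N^{2-\alpha}|\zeta|^\alpha$ satisfies \eqref{eq:class}. So \eqref{eq:freq} applies, with $s=0$ and $\frac2q=n\beta$, after we rescale $[0,1]$ to $[0,T]$, where $T=N^{\alpha-2}$. If $T\le1$, this gives the bound $T^{-1/r}$. If $T\ge1$, H\"older's inequality in $\gamma$ gives $T^{-1/r}T^{1/r-1/q}=T^{-1/q}$. These are the stated powers of $N$, and we sum by Littlewood--Paley theory. The first bound is attained by a bump at scale $1/N$. The second is attained by a single mode $|k|\sim N$ multiplied by a bump in $x$ at scale $T^{1/2}$.
\end{proof}

\section{Additional Remarks}

We first show that the range in Corollary \ref{cor:L2} is optimal. The idea is to tilt Bourgain's example, so that each time slice sees its whole space-time distribution.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
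For $M\ge2$ let $\Theta_M(y,t)=\sum_{j\in\{1,\dots,M\}^d}e^{i(j\cdot y+|j|^2t)}$. Then
\begin{equation}\label{eq:log}
\|\Theta_M\|_{L^{p_d^*}(\T^{d+1})}\gtrsim M^{d/2}(\log M)^{1/p_d^*}.
\end{equation}
This is due to Bourgain \cite{B}; see \cite[Theorem 1.2]{W} for a proof in all dimensions.

Choose rapidly increasing integers $K=K_M\ge2^M$, and put
\[
N=10dKM,\qquad k_j=Ne_1+Kj+|j|^2e_1,\qquad c_j=K^2|j|^2-|k_j-Ne_1|^2 .
\]
For large $K$ the points $k_j\in\Z^d$ are $K/2$-separated, $|k_j|\sim N$, and $c_j=O(KM^3)$. Let $\rho$ be a smooth function supported in the unit ball of $\R^D$ and equal to $1$ on $B(0,\frac12)$. Set
\[
e(\zeta)=\sum_M\sum_jc_j\,\rho\big(8(\zeta-(0,k_j))/K\big).
\]
The summands have disjoint supports. On each of them $|\partial^\alpha e|\lesssim M^3K^{1-|\alpha|}\lesssim_\epsilon N^{1+\epsilon-|\alpha|}$. If every $K_M$ is large enough, then $\|\nabla^2e\|\le1$. So $\phi=|\zeta|^2+e$ is an elliptic symbol of the required form.

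For $|\xi|\le1$ we have $\phi(\xi,k_j)=|\xi|^2+2Ne_1\cdot k_j-N^2+K^2|j|^2$. Let $f=f_0(x)\sum_je^{ik_j\cdot y}$, where $f_0\ne0$ is Schwartz with spectrum in the unit ball. Then $\|f\|_2\sim M^{d/2}$, and
\[
|U(t)f(x,y+2Nte_1)|=|e^{it\Delta}f_0(x)|\,|\Theta_M(Ky,\,y_1-K^2t)| .
\]
Fix $M$, and cut $\T^d$ into cubes of side $2\pi/K$. By uniform continuity, as $K\to\infty$ the mean of $|\Theta_M(Ky,y_1-t_0)|^{p_d^*}$ over $y$ tends to the mean of $|\Theta_M|^{p_d^*}$ over $\T^{d+1}$, uniformly in $t_0$. So for $K_M$ large, \eqref{eq:log} and H\"older's inequality on $\T^d$ give
\[
\|U(t)f\|_p\gtrsim(\log M)^{1/p_d^*}\|f\|_2\qquad\text{for all }t\in[0,1],\ p\ge p_d^* .
\]
Let $M\to\infty$.
\end{proof}

\begin{remark}\label{rmk:nec}
The usual examples show that \eqref{eq:nec} is necessary for every elliptic symbol. In each of them $\widehat f$ is a nonnegative bump and $\|f\|_2=1$.

If $\widehat f$ lives on $k=0$, $|\xi|\le1/R$, then $\|U(t)f\|_p\gtrsim R^{-n\beta}$ for $|t|\ll R^2$. This forces $\frac2q\le n\beta$. If it lives on $|\xi|\le1$ and a single large $k$, then $\|U(t)f\|_p\gtrsim1$ for $|t|\ll1$. This forces $s\ge0$. If it lives on $|\zeta|\sim N$, then $\|U(t)f\|_p\gtrsim N^{D\beta}$ for $|t|\ll N^{-2}$. This forces $s\ge D\beta-\frac2r$.
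\end{remark}

\begin{remark}\label{rmk:open}
It is natural to conjecture that \eqref{eq:extra} can always be dropped for the Laplacian. We have not proved this at the Keel--Tao endpoint for $n=2$, nor for $n=1$. Testing on product data shows that the missing cases with $s=0$ would imply
\[
\|e^{it\Delta}f\|_{L^2([0,1];L^p(\T^d))}\lesssim\|f\|_{L^2(\T^d)}
\]
for some $p\ge p_d^*$. On the circle they would imply it for all $p<\infty$. We know of no such estimate. By Theorem \ref{thm:counter}, a proof would have to distinguish the Laplacian from its perturbations of order $1+\epsilon$, so it could not rest on curvature alone.
\end{remark}

\end{document}
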